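# Edge polytopes and symmetric edge polytopes are not Ehrhart positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni and Higashitani conjectured that the Ehrhart polynomials of edge polytopes and of symmetric edge polytopes have positive coefficients. We disprove both statements with the same 2-connected bipartite graphs. Any prescribed number of the lowest non-constant coefficients can be negative, and so can a positive proportion of all coefficients. We also disprove the conjecture of Higashitani, Kummer and Michałek that symmetric edge polytopes of complete multipartite graphs have all their Ehrhart roots on the line $\operatorname{Re}x=-1/2$.

## 1. Introduction

For a lattice polytope $P$, let $E_P(x)$ be its Ehrhart polynomial and $\operatorname{Ehr}_P(t)=\sum_{j\ge0}E_P(j)t^j$ its Ehrhart series. The polytope is *Ehrhart positive* if all coefficients of $E_P$ are positive. The *edge polytope* and the *symmetric edge polytope* of a simple graph $G$ with vertex set $V$ are
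$$Q_G=\operatorname{conv}\{e_v+e_w\},\qquad P_G=\operatorname{conv}\{\pm(e_v-e_w)\}\qquad\text{in }\mathbb R^V,$$
where $vw$ runs over the edges.

**Conjecture A** (Ferroni–Higashitani [FH, Conjecture 4.9]). For every graph $G$, (i) $Q_G$ is Ehrhart positive, and (ii) $P_G$ is Ehrhart positive.

**Conjecture B** (Higashitani–Kummer–Michałek [HKM, Conjecture 4.10]). If $G$ is complete multipartite, then all roots of $E_{P_G}$ have real part $-1/2$. Moreover, they interlace on this line with the roots obtained after deleting a vertex from a largest part.

### Previous results

Conjecture A(i) holds for complete multipartite graphs, by the theorem of Ferroni, Jochemko and Schröter on rank-two matroids [FJS]. In the exhaustive computations of Matsui et al. [MHNOH], all Ehrhart roots of edge polytopes had negative real part.

If all roots of an Ehrhart polynomial have real part $-1/2$, then its coefficients are positive. For $P_G$ this root property is known for:

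- trees [BCKV, KPT];
- $K_n$, $K_{2,n}$ and $K_{3,n}$ [HKM];
- $K_{1,1,n}$, $K_{1,2,n}$ and $K_{1,1,1,n}$ [K].

Conjecture B was checked in [HKM] for graphs with at most ten vertices. The root property fails for long odd cycles [OS], which are not complete multipartite. Recently Ferroni [F] disproved a different conjecture, the $\gamma$-positivity of the $h^*$-polynomial of $P_G$. I know of no earlier counterexample to Conjecture B or to either part of Conjecture A.

### New results

A bipartite graph is *chordal bipartite* if it has no induced cycle of length greater than four.

**Theorem 1.** For every integer $r\ge1$ there are a constant $c>0$ and infinitely many 2-connected chordal bipartite graphs $G$ such that both $E=E_{Q_G}$ and $E=E_{P_G}$ have the following properties.

1. The coefficients of $x,x^2,\dots,x^r$ in $E(x)$ are all negative.
2. $E(1/2)<0$, and $E$ has at least $c|V|$ positive real roots and at least $c|V|$ negative coefficients.

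In particular, both parts of Conjecture A are false.

**Theorem 2.** Let $E_k$ be the Ehrhart polynomial of the symmetric edge polytope of the complete $k$-partite graph $K_{2,\dots,2}$. For every real $y$, there are roots $x_k$ of $E_k$ with $x_k\to iy$ as $k\to\infty$. In particular, Conjecture B fails for all sufficiently large $k$.

### Method

To compute the $h^*$-polynomial of $P_{K_{a,b}}$, Higashitani, Jochemko and Michałek [HJM, §§4.1–4.4] split each oriented spanning tree in a triangulation into an upward and a downward part. The two parts share a single vertex, and the resulting count is expressed by red–green colourings.

A similar splitting appears in large blow-ups of an arbitrary bipartite graph. After rescaling, only matchings contribute and the two parts become independent. A single entire function $\Phi$ then controls both polytopes (§3). We find a weighted tree with $|\Phi(-1)|>1$ (§4). Gluing copies of its blow-up amplifies this inequality exponentially, and a contour integral converts it into negative coefficients (§§5–6). Theorem 2 combines the same integral with the facet description of [HJM] (§7).

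## 2. Lattice points and gluing

Let $G$ be connected with $N\ge2$ vertices. Put $\mathcal L_G=\{y\in\mathbb Z^V:\sum_v y_v=0\}$. For $y\in\mathcal L_G$, let $\|y\|$ be the least number of oriented edge vectors $e_v-e_w$ with sum $y$. By integrality of minimum-cost flows, $\|\cdot\|$ is the restriction to $\mathcal L_G$ of the norm with unit ball $P_G$. Hence
$$(1-t)\operatorname{Ehr}_{P_G}(t)=\sum_{y\in\mathcal L_G}t^{\|y\|}.\tag{1}$$

We use three standard facts.

- A $d$-dimensional lattice polytope has Ehrhart series $h^*(t)/(1-t)^{d+1}$. Here $h^*$ has nonnegative coefficients and degree at most $d$, and $h^*(1)$ is the normalized volume.
- $P_G$ is reflexive of dimension $N-1$, so its $h^*$-polynomial is palindromic of degree $N-1$ (see [HJM, §§1–2]).
- The $h^*$-polynomial of $P_{K_N}$ is $\sum_j\binom{N-1}{j}^2t^j$ [BHV].

Now let $G$ be bipartite, with sides $X$ and $Y$. Then $\dim Q_G=N-2$. Let $D_j(G)$ be the set of sums of $j$ edge vectors $e_v+e_w$, with repetition allowed. The incidence matrix of $G$ is totally unimodular, so $E_{Q_G}(j)=|D_j(G)|$. Define
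$$f_G(t)=(1-t)\operatorname{Ehr}_{Q_G}(t),\qquad g_G(t)=\frac{(1-t)^2}{1+t}\operatorname{Ehr}_{P_G}(t).$$
Both functions equal $1$ at $t=0$.

The next lemma collects known facts. For $g$, they follow from the contraction formula of Ohsugi and Tsuchiya [OT] and Braun's free-sum formula [B]. We include a proof.

**Lemma 3.** Let $G$ be connected and bipartite with $N\ge2$ vertices.

(a) For $s\ge0$ we have $|f_G(-s)|\le4^N$ and $|g_G(-s)|\le4^N$. Also $g_G(1/t)=\pm g_G(t)$.

(b) If $G$ is obtained by gluing connected bipartite graphs $G_1,G_2$ along an edge, then $f_G=f_{G_1}f_{G_2}$ and $g_G=g_{G_1}g_{G_2}$.

*Proof.* Fix an edge $vw$, which in (b) is the common edge.

Partition $\mathcal L_G$ into lines $y+\mathbb Z(e_v-e_w)$. Along a line the norm is convex, and it changes by at most one at each step. It also changes parity at each step, because $\|y\|\equiv\sum_{a\in X}y_a\pmod 2$. Its values on the line therefore have the form $\mu+|l|$, $l\in\mathbb Z$.

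The lines correspond to the points of $\mathcal L_{G/vw}$, and the minimum $\mu$ is the norm for the contracted graph $G/vw$. Since $\sum_l t^{|l|}=(1+t)/(1-t)$, equation (1) gives
$$g_G(t)=(1-t)\operatorname{Ehr}_{P_{G/vw}}(t).\tag{2}$$

Thus $f_G$ and $g_G$ both have the form $h^*(t)/(1-t)^{N-2}$ for a polytope of dimension $N-2$. Their absolute values at $-s$ are at most $h^*(1)$. The polytope $Q_G$ lies in a product of two simplices, of the same dimension and of normalized volume $\binom{N-2}{|X|-1}$. The polytope $P_{G/vw}$ lies in $P_{K_{N-1}}$, of normalized volume $\binom{2N-4}{N-2}$. These bounds and palindromicity prove (a).

In (b), the graph $G/vw$ is the union of $G_1/vw$ and $G_2/vw$ at one vertex. Its lattice is the direct sum of their lattices, and the norm is additive. So (1) and (2) give the claim for $g$.

For $f$, put $u=e_v+e_w$ and $D(G_i)=\bigcup_jD_j(G_i)$. Call $y\in D(G_i)$ *reduced* if $y-u\notin D(G_i)$. Then $f_{G_i}$ is the generating function of the reduced vectors.

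Every element of $D(G)$ can be written as $y_1+y_2+lu$ with $y_i\in D(G_i)$ reduced and $l\ge0$. This expression is unique. Indeed, two choices of $y_i$ differ by a vector that is supported on $\{v,w\}$ and has equal sums on the two sides. Such a vector is an integer multiple of $u$, and it is zero because both choices are reduced. Hence $\operatorname{Ehr}_{Q_G}=f_{G_1}f_{G_2}/(1-t)$. ∎

For the 4-cycle, $Q_{C_4}$ is a unit square and $C_4/vw=K_3$. Therefore
$$f_{C_4}(-s)=\frac{1-s}{(1+s)^2},\qquad g_{C_4}(-s)=1-\frac{6s}{(1+s)^2}.\tag{3}$$

## 3. Blow-ups and the up–down splitting

Let $H$ be a connected bipartite graph with at least one edge and with positive real vertex weights $\omega_v$. Its *blow-up* $H_n$ is obtained by replacing each vertex $v$ by a class of $\lceil n\omega_v\rceil$ independent vertices, and each edge by a complete bipartite graph. Put
$$\Phi(t)=\sum_{j\ge0}\varphi_jt^j,\qquad \varphi_j=\sum_{\delta\in D_j(H)}\ \prod_v\frac{\omega_v^{\delta_v}}{\delta_v!}.$$
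The function $\Phi$ is entire, since $\varphi_j\le(\sum_v\omega_v)^{2j}/(2j)!$.

**Proposition 4.** For every $t\in\mathbb C$, as $n\to\infty$,
$$f_{H_n}(t/n^2)\to\Phi(t),\qquad g_{H_n}(t/n^2)\to\Phi(t)^2.$$

*Proof.* The factors $1\pm t/n^2$ tend to $1$. So we may replace $f$ by $\sum_j|D_j(H_n)|t^j$, and $g$ by the series (1). We first find the limit of each rescaled coefficient. Fix $j\ge1$.

Call a set of vertices *matchable* if it is the vertex set of a matching. (Such sets also underlie the exact formulas of [OT] for graphs with a universal vertex.) A set of $2j$ vertices of $H_n$ is matchable exactly when the sizes of its intersections with the classes form a vector in $D_j(H)$. Thus there are $(\varphi_j+o(1))n^{2j}$ matchable sets of size $2j$.

There are only $O(n^{2j-1})$ integer vectors with $\ell_1$-norm at most $2j$ and fewer than $2j$ nonzero entries. We discard them. The remaining elements of $D_j(H_n)$ are the indicator vectors of the matchable sets of size $2j$. Hence $n^{-2j}|D_j(H_n)|\to\varphi_j$.

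A remaining vector $y$ with $\|y\|=j$ is a sum of $j$ pairwise disjoint oriented edges. Colour a vertex green if its entry is $1$, and red if its entry is $-1$. With $X,Y$ the sides of $H_n$, set
$$U^\uparrow=\{\text{green in }X\}\cup\{\text{red in }Y\},\qquad U^\downarrow=\{\text{red in }X\}\cup\{\text{green in }Y\}.$$
The edges oriented one way match $U^\uparrow$, and the edges oriented the other way match $U^\downarrow$.

Conversely, an ordered pair of disjoint matchable sets of total size $2j$ determines such a vector $y$. It satisfies $\|y\|=j$ because its $\ell_1$-norm is $2j$. For complete bipartite graphs, these pairs are exactly the good red–green colourings of [HJM].

Dropping the disjointness condition adds only $O(n^{2j-1})$ pairs. Therefore
$$n^{-2j}\,\#\{y:\|y\|=j\}\to\sum_{l=0}^j\varphi_l\varphi_{j-l}.$$

It remains to justify summing these limits. Let $N=O(n)$ be the number of vertices of $H_n$. In either series, a vector counted in degree $j$ is determined by two multisets of $j$ vertices. So the coefficient $a_{n,j}$ of $t^j$ is at most $\binom{N+j-1}{j}^2$. For fixed $T>|t|$ and large $n$,
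$$\sum_j a_{n,j}(T/n^2)^j\le(1-\sqrt T/n)^{-2N}=O(1).$$
Hence $a_{n,j}n^{-2j}=O(T^{-j})$ uniformly in $n$ and $j$, and dominated convergence applies. ∎

## 4. A weighted tree with $|\Phi(-1)|>1$

If $H$ is a single edge, then $\Phi(-1)$ is a value of the Bessel function $J_0$ on the real line, so it lies in $[-1,1]$. This bound fails for suitable trees.

**Proposition 5.** There is a weighted tree $H$ with $|\Phi(-1)|>1$.

*Proof.* Let $H$ have vertices $o,a_1,\dots,a_m,b_1,\dots,b_m$ and edges $oa_\nu$ and $a_\nu b_\nu$. Give $o$ weight $R>0$, each $a_\nu$ weight $1$, and each $b_\nu$ weight $1/2$. Write $\psi_m(R)$ for the resulting value $\Phi(-1)$.

A degree vector determines the multiplicities $k_\nu$ of $oa_\nu$ and $l_\nu$ of $a_\nu b_\nu$, and these are arbitrary nonnegative integers. With $K=\sum_\nu k_\nu$, we get
$$\psi_m(R)=\sum_{k,l\in\mathbb Z_{\ge0}^m}\frac{(-R)^K}{K!}\prod_{\nu=1}^m\frac{(-1/2)^{l_\nu}}{(k_\nu+l_\nu)!\,l_\nu!}.$$
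Define the entire function
$$\rho(z)=\sum_{k,l\ge0}\frac{z^k(-1/2)^l}{(k+l)!\,l!},$$
and write $\rho(z)^m=\sum_Kc_Kz^K$. Then $\psi_m(R)=\sum_Kc_K(-R)^K/K!$. For $\operatorname{Re}\zeta>0$ it follows that
$$\int_0^\infty e^{-\zeta R}\psi_m(R)\,dR=\frac1\zeta\,\rho(-1/\zeta)^m.$$
Termwise integration is allowed because $\sum_K|c_K|(\operatorname{Re}\zeta)^{-K-1}<\infty$. Consequently
$$\sup_{R>0}|\psi_m(R)|\ge\frac{\operatorname{Re}\zeta}{|\zeta|}\,|\rho(-1/\zeta)|^m.\tag{4}$$

It suffices to find $z$ with $\operatorname{Re}z<0$ and $|\rho(z)|>1$. We can then take $\zeta=-1/z$ and $m$ large in (4). By continuity, it is enough to find a purely imaginary $z$ with $|\rho(z)|>1$.

For purely imaginary $z$ and $l\ge1$,
$$\left|\sum_{k\ge0}\frac{z^k}{(k+l)!}\right|=\left|\int_0^1\frac{(1-\tau)^{l-1}}{(l-1)!}\,e^{z\tau}\,d\tau\right|\le\frac1{l!}.$$
Separating the terms $l=0$ and $l=1$ of $\rho$ gives
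$$\left|\rho(z)-\Big(e^z-\frac{e^z-1}{2z}\Big)\right|\le\sum_{l\ge2}\frac{2^{-l}}{(l!)^2}<0.07.$$
At $z=3\pi i/2$, the expression in parentheses equals $-i+(1-i)/(3\pi)$. Its imaginary part is less than $-1.1$. Thus $|\rho(3\pi i/2)|>1.03$. ∎

## 5. Recovering a polynomial from its series

The following formula is a version of Ramanujan's master theorem.

**Lemma 6.** Let $E$ be a polynomial, and let $\mathcal E(t)$ be the rational function $\sum_{j\ge0}E(j)t^j$. For $0<\varepsilon<1$ and $\operatorname{Re}x>-1$,
$$E(x)=\frac{\varepsilon^{-x}}{2\pi}\int_{-\pi}^{\pi}\mathcal E(\varepsilon e^{i\theta})e^{-i\theta x}\,d\theta-\frac{\sin\pi x}{\pi}\int_\varepsilon^\infty\mathcal E(-s)\,s^{-x}\,\frac{ds}{s}.\tag{5}$$

*Proof.* The function $\mathcal E$ is a linear combination of the functions $(1-t)^{-l-1}$, $l\ge0$, which correspond to the polynomials $\binom{x+l}{l}$. Checking on these functions shows that
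$$E(x)=-\operatorname{Res}_{t=1}\mathcal E(t)\,t^{-x-1},$$
with the principal branch of the power.

Apply the residue theorem on the region $\{\varepsilon<|t|<T,\ |\arg t|<\pi\}$. The outer circle contributes $o(1)$ as $T\to\infty$, since $\mathcal E(t)=O(1/t)$. The inner circle gives the first term of (5). On the two sides of the cut, $t^{-x}=s^{-x}e^{\mp i\pi x}$, and together they give the second term. ∎

## 6. Proof of Theorem 1

### The graphs

Put $s_0=e^{-r}$, and take $H$ from Proposition 5. Let $\Gamma$ be the graph obtained from $H_n$ by gluing $\lceil n^{3/2}\rceil$ four-cycles along one fixed edge. Write $f=f_\Gamma$ and $g=g_\Gamma$. We claim that, for large $n$,
$$n^{-2}<s_0,\qquad |f(-n^{-2})|>1,\qquad |g(-n^{-2})|>1,\tag{6}$$
$$|f(-s)|\le1\quad(s\ge s_0),\qquad |g(-s)|\le1\quad(s_0\le s\le1/s_0).\tag{7}$$

By Lemma 3(b) and (3), at $s=n^{-2}$ the four-cycles contribute a factor $(1+O(n^{-2}))^{\lceil n^{3/2}\rceil}$, which tends to $1$. So (6) follows from Propositions 4 and 5.

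On the ranges in (7), formula (3) shows that each four-cycle contributes a factor of modulus at most some $q<1$ depending only on $r$. By Lemma 3(a), the total is at most $4^{O(n)}q^{n^{3/2}}$, which tends to $0$. This proves (7).

Fix such an $n$. For even $M$, let $G_M$ consist of $M$ copies of $\Gamma$ glued along the fixed edge. Its number of vertices grows linearly with $M$.

We may assume that every class of $H_n$ has at least two vertices, so $H_n$ is 2-connected. An induced cycle of length greater than four cannot contain two vertices with the same neighbourhood. Such a cycle in $H_n$ would therefore project to a cycle in the tree $H$. Hence $H_n$ is chordal bipartite. Gluing along an edge preserves both properties, so $G_M$ is 2-connected and chordal bipartite.

### The main term

Let $E$ be either of the two Ehrhart polynomials of $G_M$. By Lemma 3(b), its series is
$$\mathcal E(t)=\frac{f(t)^M}{1-t}\quad\text{for }Q_{G_M},\qquad \mathcal E(t)=\frac{(1+t)\,g(t)^M}{(1-t)^2}\quad\text{for }P_{G_M}.$$
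Put $\eta=0$ in the first case and $\eta=1$ in the second. All constants below are independent of $M$.

By (6), there are $\Lambda>1$ and a closed interval $J\subset(0,s_0)$ of positive length on which $|f(-s)|\ge\Lambda$ and $|g(-s)|\ge\Lambda$. Choose $\lambda$ with $1<\lambda<\Lambda$. Then choose $0<\varepsilon<\min J$ such that $|f(t)|\le\lambda$ and $|g(t)|\le\lambda$ for $|t|\le\varepsilon$. Since $M$ is even and $s_0\le1/e$,
$$\mathcal E(-s)\ge0\ \text{ on }[\varepsilon,s_0],\qquad \mathcal E(-s)\ge\Lambda^M/4\ \text{ on }J.\tag{8}$$

When $\eta=1$, Lemma 3(a) gives $\mathcal E(-1/s)=-s\,\mathcal E(-s)$. In that case we substitute $s\mapsto1/s$ in the part of (5) over $[1/s_0,1/\varepsilon]$. In both cases we obtain
$$E(x)=U(x)-\frac{\sin\pi x}{\pi}\int_\varepsilon^{s_0}\mathcal E(-s)\big(s^{-x}-\eta s^{1+x}\big)\frac{ds}{s}.\tag{9}$$
Here $U$ consists of the circle term of (5) and the contribution of the remaining range of $s$. That range is $[s_0,\infty)$ if $\eta=0$, and $[s_0,1/s_0]\cup[1/\varepsilon,\infty)$ if $\eta=1$.

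On the remaining range we have $|\mathcal E(-s)|\le\lambda^M/(1+s)$. This follows from (7), the choice of $\varepsilon$ and the symmetry of $g$. Also, for $\sigma\ge-1/2$,
$$\int_\varepsilon^\infty\frac{s^{-\sigma-1}}{1+s}\,ds\le\varepsilon^{-\sigma-1/2}\int_0^\infty\frac{s^{-1/2}}{1+s}\,ds=\pi\varepsilon^{-\sigma-1/2}.$$
So the holomorphic function $U$ satisfies
$$|U(x)|\le C\lambda^M\varepsilon^{-\operatorname{Re}x}\qquad\big(\operatorname{Re}x\ge-\tfrac12,\ |\operatorname{Im}x|\le\tfrac12\big).\tag{10}$$

### Part 1

Let $1\le j\le r$, and write $L=\log(1/s)$. The coefficient of $x^j$ in $\pi^{-1}\sin(\pi x)(s^{-x}-\eta s^{1+x})$ is
$$\big(1+(-1)^j\eta s\big)\,\frac{\operatorname{Im}\big((L+i\pi)^j\big)}{\pi\,j!}.$$
For $s\le s_0$ we have $L\ge r$, so $0<j\arg(L+i\pi)<j\pi/L\le\pi$. This coefficient is therefore positive on $[\varepsilon,s_0]$.

By (10) and Cauchy's estimate on $|x|=1/2$, the coefficient of $x^j$ in $U$ is $O(\lambda^M)$. Now (8) and (9) give
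$$[x^j]E(x)\le O(\lambda^M)-c_j\Lambda^M$$
for some $c_j>0$. This is negative for large even $M$.

### Part 2

For real $x\ge0$ and $s\le s_0$, we have $s^{-x}-\eta s^{1+x}\ge1/2$. By (8), the integral in (9) is then at least $|J|\Lambda^M/8$.

Choose $\kappa>0$ with $\lambda\varepsilon^{-\kappa}<\Lambda$. By (10), $U(j+\frac12)=o(\Lambda^M)$ uniformly over the integers $0\le j\le\kappa M$. So for large even $M$,
$$\operatorname{sign}E(j+\tfrac12)=(-1)^{j+1}\qquad(0\le j\le\kappa M).$$

In particular $E(1/2)<0$. Since $E(0)=1$, the polynomial has at least $\kappa M$ positive roots. By Descartes' rule of signs, its coefficient sequence has at least $\kappa M$ sign changes, and hence at least $\kappa M/2$ negative entries. As $G_M$ has $O(M)$ vertices, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

Let $G=K_{2,\dots,2}$ have $k\ge3$ parts. Put $N=2k$ and $d=N-1$.

**Lemma 7.** We have $\operatorname{Ehr}_{P_G}=\mathcal A_d-\mathcal B_d$, where
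$$\mathcal A_d(t)=\frac{\sum_{j=0}^d\binom dj^2t^j}{(1-t)^{d+1}},\qquad \mathcal B_d(t)=\frac{(d+1)\,t\,(1+t)^{d-2}}{(1-t)^{d+1}}.$$

*Proof.* By [HJM, Theorem 3.1], every facet inequality of $P_G$ has the form $\sum_v\ell(v)y_v\le1$. Here $\ell$ is an integer labelling, defined up to a constant, that changes by at most one along each edge. Every such labelling gives a valid inequality.

If two labels differ by at least two, their vertices form a part $\{v,v'\}$. All other vertices are adjacent to both. So, up to a constant, $\ell$ takes the values $1$ and $-1$ on this part and $0$ elsewhere. Every other labelling is $0/1$-valued up to a constant, and these labellings define
$$P_{K_N}=\Big\{y:\sum_v y_v=0,\ |y|_1\le2\Big\}.$$
Thus $jP_G$ is cut out of $jP_{K_N}$ by the $N$ inequalities $y_v-y_{v'}\le j$, one for each ordered part $(v,v')$. A point with $|y|_1\le2j$ violates at most one of them.

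Fix $(v,v')$. We count the lattice points of $jP_{K_N}$ with $y_v-y_{v'}>j$. All entries lie in $[-j,j]$, so $y_v>0>y_{v'}$. Let $z\in\mathbb Z^{N-2}$ consist of the other entries. Let $z_+$ and $z_-$ be the sums of the absolute values of its positive and negative entries. Then
$$y_v+z_+=-y_{v'}+z_-=j-l$$
for an integer $l\ge0$. The violated inequality becomes $|z|_1+2l\le j-1$. Conversely, each pair $(z,l)$ satisfying this condition determines one such point.

The generating function of these points is therefore
$$\frac{t}{(1-t)(1-t^2)}\Big(\frac{1+t}{1-t}\Big)^{N-2}=\frac{t(1+t)^{d-2}}{(1-t)^{d+1}}.$$
Subtract $N$ times this from $\operatorname{Ehr}_{P_{K_N}}=\mathcal A_d$. ∎

Write $E_k=A_d-B_d$, where $A_d$ and $B_d$ are the polynomials with series $\mathcal A_d$ and $\mathcal B_d$. The next lemma shows that the two terms have different growth rates.

**Lemma 8.** As $d\to\infty$, the functions $\alpha_d(x)=d^{-2x}A_d(x)$ and $\beta_d(x)=d^{-x}B_d(x)$ converge locally uniformly on $\operatorname{Re}x>-1/4$. Their limits $\alpha$ and $\beta$ are holomorphic, and neither is identically zero.

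*Proof.* Substituting $s=\varepsilon\sigma$ in (5) gives
$$\varepsilon^xE(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\mathcal E(\varepsilon e^{i\theta})e^{-i\theta x}\,d\theta-\frac{\sin\pi x}{\pi}\int_1^\infty\mathcal E(-\varepsilon\sigma)\,\sigma^{-x-1}\,d\sigma.$$
We use this with $\varepsilon=d^{-2}$ for $A_d$, and with $\varepsilon=d^{-1}$ for $B_d$. Locally uniformly in $t$,
$$\mathcal A_d(t/d^2)\to\sum_j\frac{t^j}{(j!)^2},\qquad \mathcal B_d(t/d)\to te^{2t}.$$
By dominated convergence, it suffices to show in both cases that $|\mathcal E(-\varepsilon\sigma)|\le C\sigma^{-1/4}$, with $C$ independent of $d$.

Let $p_d$ be the Legendre polynomial. The classical identity $\sum_j\binom dj^2t^j=(1-t)^dp_d\big(\frac{1+t}{1-t}\big)$ gives
$$\mathcal A_d(-s)=\frac{p_d(\cos\theta)}{1+s},\qquad \cos\theta=\frac{1-s}{1+s},\qquad \sin\theta=\frac{2\sqrt s}{1+s}.$$
Bernstein's inequality states that $|p_d(\cos\theta)|\le\sqrt{2/(\pi d\sin\theta)}$ for $0<\theta<\pi$ [Sz, Theorem 7.3.3]. It yields $|\mathcal A_d(-s)|\le(d^2s)^{-1/4}$, as required.

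For the second series,
$$|\mathcal B_d(-s)|=\frac{(d+1)s}{(1+s)^3}\left|\frac{1-s}{1+s}\right|^{d-2}.$$
Put $u=d\min(s,1/s)$. We have $|(1-s)/(1+s)|\le e^{-2\min(s,1/s)}$ and $2(d-2)\ge d$. Treating $s\le1$ and $s\ge1$ separately, we find
$$(ds)^{1/4}\,|\mathcal B_d(-s)|\le2u^{5/4}e^{-u},$$
which is bounded.

Finally, $A_d(0)=1$ and $B_d(1)=d+1$. Hence $\alpha(0)=\beta(1)=1$. ∎

Now take a real $y$ with $\alpha(iy)\beta(iy)\ne0$. Choose integers $l_d$ with $2\pi l_d/\log d\to y$, and set
$$x_d(\zeta)=\frac{\zeta+2\pi i\,l_d}{\log d}.$$
Then $d^{x_d(\zeta)}=e^\zeta$, and $x_d(\zeta)\to iy$ locally uniformly in $\zeta$. By Lemma 8,
$$e^{-\zeta}E_k(x_d(\zeta))=e^\zeta\alpha_d(x_d(\zeta))-\beta_d(x_d(\zeta))\ \longrightarrow\ e^\zeta\alpha(iy)-\beta(iy)$$
locally uniformly.

The limit is a non-constant entire function with a zero $\zeta_0$. By Hurwitz's theorem, the left side has zeros $\zeta_d\to\zeta_0$. The points $x_d(\zeta_d)$ are roots of $E_k$, and they tend to $iy$.

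The excluded values of $y$ form a discrete set, so each is a limit of values already treated. By the triangle inequality, the distance from $iy$ to the nearest root of $E_k$ tends to zero for every real $y$. ∎

## 8. What remains open

The proofs give infinite families with sufficiently large parameters. They do not identify a smallest counterexample to either conjecture. Theorem 2 uses many parts, so the restriction of Conjecture B to complete bipartite graphs remains open.
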